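\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\BR}{\mathbb R}
\newcommand{\BA}{\mathbb A}
\newcommand{\BD}{\mathbb D}
\newcommand{\BE}{\mathbb E}
\newcommand{\BF}{\mathbb F}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CD}{\mathcal D}
\newcommand{\CI}{\mathcal I}
\newcommand{\CK}{\mathcal K}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\CT}{\mathcal T}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\bS}{\mathbf S}
\newcommand{\bI}{\mathbf I}
\newcommand{\bn}{\mathbf n}
\newcommand{\bk}{\mathbf k}
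\newcommand{\one}{\mathbf 1}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\DV}{\operatorname{Div}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{\bf Global wellposedness of the compressible Navier--Stokes equations with free surface in exterior domains under the critical low frequency condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study viscous barotropic flow with a free surface, without surface tension, in an exterior domain of $\BR^N$, $N\ge2$. We construct global solutions in the maximal $L_p$-$L_q$ regularity class, $1<p<\infty$, $N<q<\infty$, for small data whose low frequencies lie only in the critical space $\dot B^{N/2-1}_{2,1}$. Up to a translation, the free surface stays close to its initial position and converges. For $N\ge3$ this covers all small data of finite energy. The low frequency condition is sharp: the surface is not stable in $\dot B^{N/2-1}_{2,s}$ for any $s>1$, and in particular it is not stable in any $H^k_2$ when $N=2$. For data in $L_r$, $1\le r<2$, the solution decays in $L_s$, $2\le s\le N$, at the rate of the heat flow. Earlier work of Shibata and Zhang required $N=3$, $p>2$, $q>6$ and smallness in $L_r$ for some $1<r<3/2$.
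\vskip1pc\noindent
subjclass[2020]: Primary: 35Q30; Secondary: 76N10, 35R35.
\vskip0.5pc\noindent
keywords: compressible viscous fluid, free boundary problem, exterior domain, critical Besov space, maximal regularity, Young integral.
\end{abstract}

\section{Introduction}
\subsection{Model}
Let $N\ge2$, and let $\Omega\subset\BR^N$ be a connected exterior domain with compact $C^2$ boundary $\Gamma$. A viscous barotropic fluid fills $\Omega$ at time $0$ and a domain $\Omega_t$ at time $t$. Its pressure law $P$ is smooth, with $P'(\rho_e)>0$ at the reference density $\rho_e>0$. We choose units in which $\rho_e=P'(\rho_e)=1$. Writing $1+\rho$ for the density, $v$ for the velocity and $\pi=P(1+\rho)-P(1)$, the problem reads
\begin{equation}\label{CNS}
\left\{\begin{aligned}
&\pd_t\rho+\dv((1+\rho)v)=0&&\text{in }\Omega_t,\\
&(1+\rho)(\pd_tv+v\cdot\nabla v)-\DV(\bS(v)-\pi\bI)=0&&\text{in }\Omega_t,\\
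&(\bS(v)-\pi\bI)\bn=0,\quad V_{\Gamma_t}=v\cdot\bn&&\text{on }\Gamma_t=\pd\Omega_t,\\
&(\rho,v,\Omega_t)|_{t=0}=(\rho_0,v_0,\Omega).
\end{aligned}\right.
\end{equation}
Here $\bn$ is the outer unit normal, $V_{\Gamma_t}$ is the normal velocity, and $\bS(v)=\mu(\nabla v+\nabla v^\top)+(\nu-\mu)\dv v\,\bI$. We assume throughout that
\begin{equation}\label{visc}
\mu>0,\qquad\nu>0,\qquad\nu\ge(N-2)\mu/N .
\end{equation}
The last inequality says that the bulk viscosity is nonnegative.

For fixed domains, small global solutions go back to Matsumura and Nishida \cite{MN80,MN83}. In $\BR^N$, Danchin \cite{Dan} showed that at low frequencies it suffices to control the scaling invariant norm of $\dot B^{N/2-1}_{2,1}$. Danchin and Tolksdorf \cite{DT} treated bounded domains in critical spaces. For exterior domains with the non-slip condition, Shibata \cite{Shi} worked in the maximal regularity class, with data small in some $L_r$, $r<2$.

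For the free boundary problem, see \cite{Tani,SV,Zaj} in bounded domains, and \cite{EBS,GS} for the linear and local theory in general domains. Zhao and Zou \cite{ZZ} studied a spherically symmetric gas bubble with surface tension. The closest result known to us is the theorem of Shibata and Zhang \cite{SZ2}, which rests on their decay estimates \cite{SZ1}. It gives a global solution of \eqref{CNS} when $N=3$, $\Gamma$ is $C^3$, $p>2$, $2<q_1<3$, $1/q_1=1/3+1/q_2$, and the data are small in
\[
L_{q_1/2}\cap\bigcap_{q=q_1,q_2}\big(H^1_q\times B^{2-2/p}_{q,p}\big).
\]
They remark that their method reaches neither $p=2$ nor $L_1$ data. Our aim is to find the exact low frequency condition, in every dimension.

\subsection{Lagrangian coordinates and main results}
For $1<p<\infty$, $N<q<\infty$ and an interval $I$, put
\[
\BD_p=H^1_q(\Omega)\times B^{2-2/p}_{q,p}(\Omega)^N,\quad
\BE_p(I)=H^1_p(I;H^1_q(\Omega))\times\big(H^1_p(I;L_q(\Omega))\cap L_p(I;H^2_q(\Omega))\big)^N .
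\]
A \emph{solution} on $[0,T]$ is a pair $(\eta,u)\in\BE_p(0,T)$ with $\inf(1+\eta)>0$ such that $X(y,t)=y+\int_0^tu(y,s)\,ds$ is a bi-Lipschitz diffeomorphism of $\overline\Omega$ onto $\overline{\Omega_t}$ and $(\rho,v)=(\eta,u)\circ X^{-1}$ satisfies \eqref{CNS}. We split the motion of the surface into a translation and a deformation:
\[
X(y,t)=y+\xi(t)+Z(y,t)\quad(y\in\Gamma),\qquad
Z(t)\in W:=\Big\{Z\in W^{2-1/q}_q(\Gamma)^N:\int_\Gamma Z=0\Big\}.
\]

Let $S_j$ be the usual smooth Fourier cut-off, with symbol $1$ for $|k|\le2^j$ and $0$ for $|k|\ge2^{j+1}$. Put $\Delta_j=S_j-S_{j-1}$, $f^\ell=S_0f$ and $f^h=f-f^\ell$. Functions on $\Omega$ or $\Omega_t$ are extended by zero. We set
\[
\|f\|_\CB=\sum_{j\le0}2^{j(N/2-1)}\|\Delta_jf\|_{L_2}+\|f^h\|_{L_2}.
\]

\begin{thm}\label{main}
Let $N\ge2$, $1<p<\infty$, $N<q<\infty$ and $2/p+1/q\ne1$. There are $\ep_0,C>0$ with the following property. Suppose that
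\[
\ep:=\|(\rho_0,v_0)\|_{\BD_p}+\|(\rho_0,v_0)\|_\CB\le\ep_0
\]
and, if $2/p+1/q<1$, that $(\bS(v_0)-(P(1+\rho_0)-P(1))\bI)\bn=0$ on $\Gamma$. Then \eqref{CNS} has a unique solution on every interval $[0,T]$, and
\[
\sup_{t\ge0}\Big(\|\rho\|_{H^1_q(\Omega_t)}+\|v\|_{B^{2-2/p}_{q,p}(\Omega_t)}+\|(\rho,v)\|_\CB+\|Z\|_W\Big)+\|(\rho,v)\|_{L_2(\BR_+;L_\infty)}\le C\ep .
\]
As $t\to\infty$, $\|(\rho,v)(t)\|_{L_\infty}\to0$ and $Z(t)$ converges in $W$ to a limit $Z_\infty$.
\end{thm}

\begin{thm}\label{sharp}
Let $N\ge2$, $p=2$ and $N<q<\infty$. There are $c_0>0$ and $v_0^m\in C_0^\infty(\Omega)^N$, $m\ge1$, such that Theorem \ref{main} applies to the data $(0,v_0^m)$,
\[
\|v_0^m\|_{\dot B^{N/2-1}_{2,s}}+\|(v_0^m)^h\|_{H^k_2}+\|v_0^m\|_{H^k_q}\to0\quad(m\to\infty)\qquad\text{for all }s>1,\ k\ge0,
\]
and yet $\lim_{t\to\infty}|\BR^N\setminus\Omega_t|\le|\BR^N\setminus\Omega|-c_0$ for every $m$.
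\end{thm}

\begin{thm}\label{decay}
In Theorem \ref{main}, with $\ep_0$ small enough, assume also that $(\rho_0,v_0)\in L_r(\Omega)$ for some $1\le r<2$, with a norm of any size. Then there is a constant $C$, depending on the data, such that
\[
\|(\rho,v)(t)\|_{L_s(\Omega_t)}\le C\langle t\rangle^{-\frac N2(\frac1r-\frac1s)}\quad(2\le s\le N),\qquad
\int_t^\infty\|(\rho,v)\|_{L_\infty}^2\,dt'\le C\langle t\rangle^{1-N/r}.
\]
\end{thm}

\begin{Rmk}
\begin{enumerate}
\item If $N\ge3$, then $L_2\subset\CB$, and $\CB$ also contains data of infinite energy. If $N=2$, then $L_r\cap L_2\subset\CB$ for $r<2$, while the data of Theorem \ref{sharp} tend to zero in every $H^k_2(\Omega)$.
\item The data of \cite{SZ2} are small in $L_2$, so Theorem \ref{main} applies to them with $q=q_2$ (with a slightly smaller $p$ if $2/p+1/q_2=1$). Theorem \ref{decay} with $(r,s)=(q_1/2,q_1)$ returns their $L_{q_1}$ rate. With $(r,s)=(1,2)$ it gives the rate $t^{-N/4}$. The statement in \cite{SZ2} asks only for $\mu,\nu>0$. We do need \eqref{visc}, which makes the dissipation $\bS(v):\nabla v$ nonnegative.
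\item The optimality concerns low frequencies and the stability of the surface. We do not claim blow-up outside $\CB$, the regularity $\BD_p$ is still subcritical, and we do not prove sharp pointwise rates in $L_s$ for $s>N$.
\end{enumerate}
\end{Rmk}

\subsection{Main idea}
The argument of \cite{SZ2} controls $X$ through the integrability in time of $\|\nabla u\|_{L_\infty}$. We only have square integrability, so we use Lagrangian coordinates on time intervals of a fixed length, and start them afresh after each interval. The density is damped on each interval up to a weaker norm (Sections \ref{s:lin} and \ref{s:step}). The weaker norm is estimated by a relative energy inequality and by Fourier analysis in $\BR^N$, where the cavity appears as a compactly supported source (Sections \ref{s:aux} and \ref{s:low}).

The main step is to bound the deformation $Z$, whose derivative we only know to be square integrable. We show in Section \ref{s:surf} that
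\[
\pd_tZ=\CN(Z)\,\pd_t\Pi+\pd_t(\text{decaying terms})+\text{integrable terms}.
\]
Here $\Pi(t)$ is a moment of the far field, and $\CN(Z)$ is given by a stationary Stokes problem. The space $\CB$ gives $\Pi$ just enough regularity at large time scales for $\int\CN(Z)\,d\Pi$ to be bounded, by an endpoint form of Young's integration \cite{You}. The same formula computes $Z_\infty$ to first order, which yields Theorem \ref{sharp}.

\subsection{Notation}
We write $\|\cdot\|_s$ for the $L_s$ norm in space, $L_pL_s$ for space-time norms, and $\langle t\rangle=(1+|t|^2)^{1/2}$. Constants in $\lesssim$ never depend on the final time $T$. Besides $\CB$ we use, with $0<\sigma\le N/2$,
\[
\|f\|_\CA=\sum_{j\le0}2^{jN/2}\|\Delta_jf\|_2+\|f^h\|_2,\qquad
\|f\|_\CK=\sup_{j\le0}2^{-j\sigma}\|\Delta_jf\|_2+\|f^h\|_2,
\]
and $\|f\|_{\CA_\infty}=\|f\|_\CA+\|f\|_\infty$. Bernstein's inequality gives $\|f^\ell\|_\infty\lesssim\|f\|_\CA\le\|f\|_\CB$ and $\|f^\ell\|_N+\|f^\ell\|_q\lesssim\|f\|_\CB$.

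Fix $R\ge1$ with $\BR^N\setminus\Omega\subset B_{R/2}$, and let $V=\Omega\cap B_{4R}$. Fix a bounded linear extension operator $E:W\to H^2_q(\Omega)^N$ whose values are supported in $B_{3R/4}$. For small $Z\in W$ put
\[
\Phi_Z=\mathrm{id}+EZ,\qquad\Omega_Z=\Phi_Z(\Omega),\qquad O_Z=\BR^N\setminus\overline{\Omega_Z}.
\]
As long as $Z(t)$ is small, $\Phi_t:=\xi(t)+\Phi_{Z(t)}$ maps $\Omega$ onto $\Omega_t$. We write $O_t=\BR^N\setminus\overline{\Omega_t}$ and
\[
a=\one_{\Omega_t}\rho,\qquad\tilde v=\one_{\Omega_t}v,\qquad M=(1+a)\tilde v,\qquad z=(a,M),\qquad Q(a)=P(1+a)-P(1)-a .
\]

\section{Linear theory}\label{s:lin}
\subsection{Products and Korn's inequality}
\begin{lem}\label{prod}
For $\CX\in\{\CA,\CB,\CK\}$ we have $\|fg\|_\CX\lesssim\|f\|_{\CA_\infty}\|g\|_\CX$. If $F$ is smooth near $0$, $F(0)=0$ and $\|f\|_\infty$ is small, then $\|F(f)\|_{\CA_\infty}\lesssim\|f\|_{\CA_\infty}$.
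\end{lem}
\begin{proof}
The space $\dot B^{N/2}_{2,1}$ multiplies $\dot B^s_{2,1}$ for $-N/2<s\le N/2$ and $\dot B^s_{2,\infty}$ for $-N/2\le s<N/2$, and it is stable under composition \cite[Chapter 2]{BCD}. This bounds $f^\ell g^\ell$, and also $F(f)=F(f^\ell)+O(|f^h|)$. The product $f^\ell g^h$ is in $L_2$. Its blocks with $j\le-4$ involve only $(1-S_{-3})f^\ell\in L_2$, so their $L_2$ norms are $O(2^{jN/2})$. Finally $f^h\in L_2\cap L_\infty$. If $\CX\subset L_2$, then $f^hg\in L_1\cap L_2\subset\CX$. In the remaining cases $f^hg^\ell+f^hg^h\in L_2\subset\CX$.
\end{proof}

For small $Z$ and $\nabla w\in L_2(\Omega_Z)$ we have
\begin{equation}\label{korn}
\int_{\Omega_Z}\bS(w):\nabla w\ge c\|\nabla w\|_2^2 .
\end{equation}
By perturbation it suffices to check this for $Z=0$. By \eqref{visc} the integrand controls the symmetric gradient or, in the limiting case where $N\ge3$, its trace-free part. Korn's inequality on $V$ (see \cite{Dain} for the trace-free version) gives a polynomial field $w_0$ on which the integrand vanishes, with $\|w-w_0\|^2_{H^1_2(V)}\lesssim\int_V\bS(w):\nabla w$. Extend $w$ to the cavity as $w_0$ plus an extension of $w-w_0$. This increases the integral by a bounded factor, and on $\BR^N$ the integral equals $\mu\|\nabla w\|_2^2+\nu\|\dv w\|_2^2$.

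\subsection{The linearized problem in $\Omega$}
Let $I=(0,T_0)$ be bounded and $\BF=H^{1/2}_p(I;L_q(\Omega))\cap L_p(I;H^1_q(\Omega))$. Consider
\begin{equation}\label{lin}
\pd_t\eta+\dv u=f,\qquad\pd_tu-\DV(\bS(u)-\eta\bI)=g,\qquad(\bS(u)-\eta\bI)\bn|_\Gamma=h .
\end{equation}
We use two known facts.

(L1) Let $2/p+1/q\ne1$. Take $f\in L_pH^1_q$, $g\in L_pL_q$, $h\in\BF$ and an initial value in $\BD_p$, which satisfies the boundary condition at $t=0$ if $2/p+1/q<1$. Then \eqref{lin} has a unique solution in $\BE_p(I)$, bounded by the norms of these data. See \cite{EBS,GS}. This form also follows from \cite{DHP} for the Lam\'e system, since $\eta=\eta(0)+\int_0^t(f-\dv u)$ is a small perturbation on short intervals. Moreover $\BE_p(I)\subset C(\bar I;\BD_p)$, and the mixed derivative theorem gives $\nabla u\in\BF$ and $u\in L_2(I;H^1_q)$.

(L2) The operator $A(\eta,u)=(-\dv u,\DV(\bS(u)-\eta\bI))$, defined on the pairs in $H^1_s\times H^2_s$ with $(\bS(u)-\eta\bI)\bn=0$, generates an analytic semigroup on $\CX_s=H^1_s(\Omega)\times L_s(\Omega)^N$ for every $1<s<\infty$ \cite{EBS}.

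\begin{lem}\label{damp}
For every $\theta>0$ there are $T_0\ge1$ and $C$ such that $\|e^{T_0A}y\|_{\BD_2}\le\theta\|y\|_{\BD_2}+C\|y\|_q$ for all $y\in\BD_2$.
\end{lem}
\begin{proof}
Let $\|\cdot\|$ be the norm of $\CX_q$ and $|\cdot|$ the norm of the dual of $\CX_{q'}$, for the $L_2$ pairing. Then $|y|\lesssim\|y\|_q\le\epsilon\|y\|+C_\epsilon|y|$ for all $\epsilon>0$. With $J(\eta,u)=(-\eta,u)$, the operator $JA$ is symmetric. Hence (L2) for $s=q'$ shows that $e^{tA}$ is bounded for $|\cdot|$, locally uniformly in $t$.

For $\operatorname{Re}\lambda\ge0$ and $y$ in the domain of $A$ we have
\begin{equation}\label{adn}
\|y\|\le C_\lambda\big(\|(\lambda-A)y\|+|y|\big).
\end{equation}
Indeed, for $\lambda=0$ this concerns the Stokes system with the stress condition. For $\lambda\ne0$, elimination of $\eta$ gives the Lam\'e system with $\nu$ replaced by $\nu+1/\lambda$. Both are elliptic. Both satisfy the complementing condition: a decaying solution of the homogeneous half-space problem has $\int\bS(u):\nabla\bar u=0$, because $\operatorname{Re}(1/\lambda)\ge0$, and so it vanishes. The $L_q$ estimates of \cite{ADN} then give \eqref{adn} with $\|y\|_q$ in place of $|y|$, and we use the interpolation inequality above.

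We now use a standard device of spectral theory (cf.\ \cite{Nag}). Take the bounded sequences $(y_n)$ in $\CX_q$ with $|y_n|\to0$, modulo those with $\|y_n\|\to0$. This is a Banach space with norm $\limsup\|y_n\|$, on which $e^A$ induces an operator $\widehat T$. We claim that its spectral radius is less than $1$. Otherwise $\widehat T$ has an approximate eigenvalue $e^\lambda$ with $\operatorname{Re}\lambda\ge0$. A diagonal choice gives $y_n$ with
\[
\|y_n\|=1,\qquad|y_n|\to0,\qquad\|e^Ay_n-e^\lambda y_n\|\to0 .
\]
Put $Y_n(t)=e^{t(A-\lambda)}y_n$ and $Y_n^m=\int_1^2e^{-2\pi imt}Y_n(t)\,dt$. Then $(\lambda+2\pi im-A)Y_n^m=Y_n(1)-Y_n(2)\to0$ and $|Y_n^m|\to0$. So $\|Y_n^m\|\to0$ for each integer $m$, by \eqref{adn}. By analyticity the $Y_n$ are bounded and Lipschitz on $[1,2]$, uniformly in $n$. Their Fej\'er means at $t=3/2$ therefore converge uniformly in $n$, and $Y_n(3/2)\to0$. Thus $Y_n(2)\to0$, which contradicts $Y_n(2)-y_n\to0$.

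Given $\theta'>0$, choose an integer $L$ with $\|\widehat T^L\|<\theta'$. Then $\|e^{LA}y\|\le\theta'\|y\|+C|y|$ for some $C$, since otherwise a normalized sequence of counterexamples would contradict this choice. As $e^A$ maps $\CX_q$ into $H^1_q\times H^2_q\subset\BD_2$, we may take $T_0=L+1$.
\end{proof}

\subsection{Low frequencies in $\BR^N$}
Let $\BA$ be the operator $A$ on $\BR^N$, with symbol $\BA(k)$. It preserves the \emph{solenoidal} pairs $(0,M)$, $\dv M=0$, on which it equals $\mu\Delta$. It also preserves the \emph{acoustic} pairs $(a,M)$, $M$ a gradient, on which its eigenvalues solve $\lambda^2+(\mu+\nu)|k|^2\lambda+|k|^2=0$. For $|k|\le2$ we have the classical bound
\begin{equation}\label{heat}
|e^{t\BA(k)}|\le Ce^{-c|k|^2t}\qquad(t\ge0).
\end{equation}
Let $H$ be a Hilbert space. We call a family of linear maps $\Lambda(k):H\to\mathbb C^{1+N}$, $|k|\le2$, \emph{admissible} if its norm is $O(1)$ and the norm of its solenoidal component is $O(|k|)$. In that case
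\begin{equation}\label{res}
|(i\tau-\BA(k))^{-1}\Lambda(k)|\lesssim\frac{|\tau|+|k|}{\big||k|^2-\tau^2\big|+|\tau||k|^2}+\frac{|k|}{|\tau|+|k|^2}\lesssim\frac1{\big||\tau|-|k|\big|+|k|^2}.
\end{equation}

The next lemma is a smoothing estimate in the spirit of Kato \cite{Kato}.

\begin{lem}\label{smooth}
Let $j\le0$.
\begin{enumerate}
\item[(i)] Let $\Lambda$ be admissible and $h\in L_2(\BR_+;H)$. The solution of $\pd_t\hat y-\BA\hat y=\Lambda h$, $y(0)=0$, satisfies
\[
\|\Delta_jy\|_{L_\infty L_2}+2^j\|\Delta_jy\|_{L_2L_2}\lesssim2^{j(N-1)/2}\|h\|_{L_2}.
\]
\item[(ii)] Let $y_0$ be acoustic, with spectrum in $2^{j-1}\le|k|\le2^{j+1}$. Let $\varphi$ be $H^{1+N}$-valued, with $|\hat\varphi|\le1$ on this annulus. Then $\|\langle e^{t\BA}y_0,\varphi\rangle\|_{L_2(\BR_+;H)}\lesssim2^{j(N-1)/2}\|y_0\|_2$.
\end{enumerate}
\end{lem}
\begin{proof}
Uniformly in $\tau$,
\begin{equation}\label{shell}
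\int_{|k|\sim2^j}\big(\big||\tau|-|k|\big|+|k|^2\big)^{-2}dk\lesssim2^{j(N-3)} .
\end{equation}
With \eqref{res} and Plancherel's theorem in $t$, this gives the $L_2L_2$ bound. For free solutions $\frac d{dt}|\hat y|^2\ge-C|k|^2|\hat y|^2$. Hence, if $y^{(t)}$ is the solution with source $\one_{(0,t)}h$,
\begin{equation}\label{stop}
\|\Delta_jy(t)\|_2\lesssim2^j\|\Delta_jy^{(t)}\|_{L_2(t,\infty;L_2)} .
\end{equation}
This proves (i). For (ii), test with $h\in L_2(0,T;H)$. The result is the pairing of $y_0$ with the value at time $T$ of a solution for $\BA^*=J\BA J$, whose source is the acoustic part of $(\varphi,h(T-t))_H$. Now apply (i).
\end{proof}

\section{The solution on an interval of fixed length}\label{s:step}
Let $I=[t_0,t_0+T_0]$, and suppose that $\Omega_{t_0}=\Phi_{t_0}(\Omega)$. On $I$ we use the coordinates $X(y,t)=\Phi_{t_0}(y)+\int_{t_0}^tu\,ds$, with $(\eta,u)=(\rho,v)\circ X$.

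\begin{prop}\label{local}
Let $p,q$ be as in Theorem \ref{main}, and let $T_0\ge1$. Suppose that $\|Z(t_0)\|_W+\|(\eta,u)(t_0)\|_{\BD_p}$ is small, depending on $T_0$, and that the stress condition holds at $t_0$ if $2/p+1/q<1$. Then there is a unique solution on $I$, and $\|(\eta,u)\|_{\BE_p(I)}\le C_{T_0}\|(\eta,u)(t_0)\|_{\BD_p}$.
\end{prop}
\begin{proof}
Put $\bk=\nabla X-\bI$. By the chain rule, \eqref{CNS} becomes \eqref{lin} with
\begin{equation}\label{fgh}
f=c_1\nabla u,\qquad g=c_2(\pd_tu,\nabla^2u,\nabla\eta)+c_3\nabla\bk\,\nabla u,\qquad h=c_4(\nabla u,\eta)\bn .
\end{equation}
The $c_i$ are smooth tensor-valued functions of $(\eta,\bk)$, the functions $c_1,c_2,c_4$ vanish at $0$, and $\bn$ is extended to a $C^1_0$ field. The norm of $(\eta,\bk)$ in the algebra $H^1_p(I;H^1_q)$ is at most $C(\|Z(t_0)\|_W+\|(\eta,u)\|_{\BE_p})$. This algebra multiplies $L_pL_q$, $L_pH^1_q$ and $H^1_pL_q$, and hence $\BF$ by interpolation. Also $\|\nabla\bk\nabla u\|_{L_pL_q}\le\|\nabla\bk\|_{L_\infty L_q}\|\nabla u\|_{L_pL_\infty}$. Thus the norms of $f,g,h$ in (L1) are at most
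\[
C\big(\|Z(t_0)\|_W+\|(\eta,u)\|_{\BE_p}\big)\|(\eta,u)\|_{\BE_p},
\]
and differences are estimated in the same way. The contraction principle applies in a small ball of functions with the prescribed initial value. Since $\bk$ is uniformly small, $X(\cdot,t)$ is bi-Lipschitz.

The restriction of any other solution to a short interval extends to an element of such a ball. The difference of two solutions vanishes initially, so the difference estimate holds on short intervals with a uniform constant. Uniqueness follows by continuation.
\end{proof}

\emph{From now on $p=2$, unless stated otherwise.} We return to general $p$ in Section \ref{s:end}. For $p=2$ there is no compatibility condition, and $\BD_2\subset L_\infty$. With $\omega_{x_0}(y)=e^{-\delta\langle y-x_0\rangle}$ and $\delta\in(0,1]$ to be fixed, put
\[
\CP(t)=\|(\rho,v)\circ\Phi_t\|_{\BD_2},\qquad\fp(t)=\sup_{x_0\in\BR^N}\|\omega_{x_0}\,(\rho,v)\circ\Phi_t\|_{\BD_2}.
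\]
Then $\|z(t)\|_\infty+\|\rho\circ\Phi_t\|_{H^1_q(V)}\lesssim\fp(t)\lesssim\CP(t)$ when $\CP(t)$ and $Z(t)$ are small.

\begin{prop}\label{step}
There are $T_0\ge1$ and $\delta,\delta_1>0$ such that $\CP(t_0)+\|Z(t_0)\|_W\le\delta_1$ implies
\begin{gather}
\sup_I\CP\lesssim\CP(t_0),\qquad\sup_I\fp+\|v\circ\Phi_t\|_{L_2(I;H^2_q(V))}+\|\pd_tZ\|_{L_2(I;W)}\lesssim\fp(t_0),\label{stepa}\\
\fp(t_0+T_0)\le\tfrac12\fp(t_0)+C\|z\|_{L_2(I;\CA)},\qquad\CP(t_0+T_0)\le\tfrac12\CP(t_0)+C\|z(t_0)\|_\CB .\label{stepb}
\end{gather}
\end{prop}
\begin{proof}
Let $\omega$ be $1$ or one of the $\omega_{x_0}$. If $\delta_1$ is small, depending on $T_0$, the map $X(\cdot,t)^{-1}\circ\Phi_t$ moves points by at most $1$, and its gradient differs from $\bI$ by a small element of $H^1_q$. Composition with it, or with its inverse, is therefore bounded for the $\omega$-weighted norms of $H^k_q$, $k\le2$, and of $\BD_2$. The bound $C_0$ does not depend on $T_0$, $\delta$ or $x_0$. Take $T_0$ from Lemma \ref{damp} with $\theta=1/(8C_0)$.

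Put $y=\omega(\eta,u)$. We have $|\nabla\omega|+|\nabla^2\omega|\lesssim\delta\omega$, and each term of \eqref{fgh} is a small coefficient times a linear expression in $(\eta,u)$. So $y$ solves \eqref{lin} with data of size at most $C_{T_0}(\delta+\delta_1)\|y\|_{\BE_2}$. For small $\delta$ and $\delta_1$, (L1) gives $\|y\|_{\BE_2}\le C_{T_0}\|y(t_0)\|_{\BD_2}$, and \eqref{stepa} follows. Comparing $y$ with $e^{(t-t_0)A}y(t_0)$, we also obtain
\begin{equation}\label{LY}
\|y(t_0+T_0)\|_{\BD_2}\le2\theta\|y(t_0)\|_{\BD_2}+C\|y(t_0)\|_q .
\end{equation}

Compactness on unit cubes gives $\|y\|_q\le\epsilon\|y\|_{\BD_2}+C_\epsilon\|y\|_{L_2+L_q}$. For $\omega=1$ we have $\|y(t_0)\|_{L_2+L_q}\lesssim\|z(t_0)\|_\CB$. This proves the second inequality of \eqref{stepb}. For $\omega=\omega_{x_0}$ we have $\|y(t)\|_2\lesssim\|z^\ell\|_\infty+\|z^h\|_2\lesssim\|z(t)\|_\CA$. Average the inequality $\|y(t_0)\|_q\le\|y(t)\|_q+|t-t_0|^{1/2}\|y\|_{\BE_2}$ over a short interval. This gives $\|y(t_0)\|_q\le\epsilon\|y(t_0)\|_{\BD_2}+C_\epsilon\|z\|_{L_2(I;\CA)}$ for any $\epsilon>0$. Insert this in \eqref{LY} and take the supremum over $x_0$.
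\end{proof}

We fix these constants and put $t_n=nT_0$. In Sections \ref{s:aux}--\ref{s:surf} we consider a solution on $[0,T]$, $T=t_m$, such that $\CP(t_n)+\|Z(t_n)\|_W$ is sufficiently small for $n<m$. We allow $Z(0)\ne0$. We set
\[
\CI=\|z(0)\|_\CB+\fp(0),\qquad\CD=\|z\|_{L_2(0,T;\CA)}+\Big(\sum_{n\le m}\fp(t_n)^2\Big)^{1/2},
\]
and assume that $\CI$ is small.

\section{An auxiliary flow in the whole space}\label{s:aux}
Since the energy of the solution may be infinite, we compare it with a flow carrying its low frequencies. Let $z_*=(a_*,M_*)$ solve
\begin{gather*}
\pd_tz_*-\BA z_*=-(0,S_0\DV\mathbf N),\qquad z_*(0)=S_0z(0),\\
\mathbf N=M_*\otimes U+Q(a_*)\bI+\bS(a_*U),\qquad U=M_*/(1+a_*).
\end{gather*}
We look for $z_*$ with spectrum in $\overline{B_2}$, in the space $L_\infty(\BR_+;\dot B^{N/2-1}_{2,1})\cap L_1(\BR_+;\dot B^{N/2+1}_{2,1})$. This space embeds in $L_2\dot B^{N/2}_{2,1}$, and $\dot B^{N/2}_{2,1}$ is an algebra. So \eqref{heat} and the contraction principle give a solution of norm $O(\|z(0)\|_\CB)$.

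The pair $(\varrho_*,U)$, $\varrho_*=1+a_*$, satisfies the continuity equation exactly, and the momentum equation with the force $R_*=(1-S_0)\DV\mathbf N$. Put $\beta=\|z_*\|_{\dot B^{N/2}_{2,1}}$ and $\alpha=\|z_*\|_{\dot B^{N/2+1}_{2,1}}+\beta^2$. The spectral localization and the tame product estimates give
\begin{equation}\label{ab}
\begin{gathered}
\|(\nabla a_*,\nabla U,\nabla^2U)\|_\infty+\|R_*\|_2\lesssim\alpha,\qquad\|(a_*,U,\nabla U)\|_{\dot B^{N/2}_{2,1}}\lesssim\beta,\\
\|\alpha\|_{L_1}+\|\beta\|_{L_2\cap L_\infty}\lesssim\|z(0)\|_\CB .
\end{gathered}
\end{equation}

\begin{prop}\label{energy}
With $w=v-U$,
\[
\sup_{[0,T]}\Big(\|(\rho-a_*,w)\|_{L_2(\Omega_t)}+\|(z,\tilde v)\|_\CA\Big)+\|\nabla w\|_{L_2(0,T;L_2(\Omega_t))}\lesssim\|z(0)\|_\CB .
\]
\end{prop}
\begin{proof}
We use the relative energy (see \cite{FJN}). Put $\varrho=1+\rho$, and write $F(\varrho|\varrho_*)=F(\varrho)-F(\varrho_*)-F'(\varrho_*)(\varrho-\varrho_*)$ for any function $F$. Let $\mathsf H''(\varrho)=P'(\varrho)/\varrho$ and $e=\frac12\varrho|w|^2+\mathsf H(\varrho|\varrho_*)$, so that $e\sim|w|^2+|\rho-a_*|^2$. The equations give
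\begin{multline*}
\pd_te+\dv\big(ev+(P(\varrho)-P(\varrho_*))w-\bS(w)w\big)+\bS(w):\nabla w\\
=-\varrho(w\cdot\nabla U)\cdot w-P(\varrho|\varrho_*)\dv U-\frac{\varrho-\varrho_*}{\varrho_*}\DV\bS(U)\cdot w-\frac\varrho{\varrho_*}R_*\cdot w .
\end{multline*}
Integrate over $\Omega_t$, and let $\mathcal E=\int_{\Omega_t}e$. By the boundary conditions, the boundary contributes $-\int_{\Gamma_t}\Sigma\bn\cdot w$ to the right side, where $\Sigma=\bS(U)-(P(\varrho_*)-P(1))\bI$. Let $\bar w$ be the mean of $w$ on $\Phi_t(V)$. The part with $w-\bar w$ is $O(\beta\|\nabla w\|_2)$, by the trace and Poincar\'e inequalities. The part with $\bar w$ equals $\int_{O_t}\DV\Sigma\cdot\bar w=O(\alpha\|w\|_2)$. Hence \eqref{korn} and \eqref{ab} yield
\[
\mathcal E'+c\|\nabla w\|_2^2\lesssim\alpha(\mathcal E+\mathcal E^{1/2})+\beta^2,\qquad\mathcal E(0)\lesssim\|z^h(0)\|_2^2 .
\]
To justify this, integrate first against $e^{-\kappa\langle x\rangle}$. The additional terms are $O(\kappa)$ times the weighted integral of $(1+\|v\|_\infty)e+|\nabla w|^2$. Gronwall's lemma bounds the weighted quantities on $[0,T]$ uniformly in $\kappa$, and we let $\kappa\to0$.

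Gronwall's lemma now gives the bounds on $\rho-a_*$ and $w$. Finally
\begin{equation}\label{split}
(a,\tilde v)=(a_*,U)-\one_{O_t}(a_*,U)+\one_{\Omega_t}(\rho-a_*,w).
\end{equation}
This bounds $(a,\tilde v)$ in $\CA$, and Lemma \ref{prod} bounds $M$.
\end{proof}

\section{Estimates of the density and the momentum}\label{s:low}
Let $d\Gamma_t$ be the surface measure. Because of the boundary conditions, the zero extensions satisfy in $\BR^N$
\begin{equation}\label{ext}
\pd_ta+\dv M=g_\Gamma,\qquad\pd_tM+\nabla a=\DV\big(\one_{\Omega_t}\bS(v)-M\otimes\tilde v-Q(a)\bI\big),
\end{equation}
where $g_\Gamma=\pd_t\one_{O_t}=-v\cdot\bn\,d\Gamma_t$. Since $\nabla\tilde v=\one_{\Omega_t}\nabla v-\bn\otimes v\,d\Gamma_t$, we have
\[
\one_{\Omega_t}\bS(v)=\bS(M)-\bS(a\tilde v)+G_\Gamma
\]
with a measure $G_\Gamma$ satisfying $|G_\Gamma|\lesssim|v|\,d\Gamma_t$. By the trace theorem,
\[
\|(g_\Gamma,G_\Gamma)\|_{L_2(0,T;H^{-1}_2)}\lesssim\fs:=\Big(\int_0^T\|v\|^2_{L_2(\Gamma_t)}dt\Big)^{1/2}<\infty .
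\]

\emph{The moving frame.} Translate all functions by $\xi(t)$. This changes none of our spatial norms. The fluid now occupies $\Omega_{Z(t)}$, and the sources $g_\Gamma,G_\Gamma$ are supported in $B_R$. We obtain
\begin{equation}\label{move}
\pd_tz-\BA z=F+(g_\Gamma,\DV G_\Gamma),\qquad F=\xi'\cdot\nabla z-\big(0,\DV(M\otimes\tilde v+Q(a)\bI+\bS(a\tilde v))\big).
\end{equation}
Write $z=z^0+z^\Gamma$. Here $z^0$ has initial value $z(0)$ and source $F$, while $z^\Gamma$ has initial value $0$ and source $(g_\Gamma,\DV G_\Gamma)$. All sources are extended by zero for $t>T$.

The term $F$ consists of first and second derivatives of quadratic expressions, and $|\xi'|\le\|v\|_\infty$. By Lemma \ref{prod} and \eqref{stepa}, these expressions are $O(\CD^2)$ in $L_1(0,T;\CA)$. Therefore
\begin{equation}\label{cj}
\sum_{j\le0}c_j\lesssim\CI+\CD^2,\qquad c_j:=2^{j(N/2-1)}\big(\|\Delta_jz(0)\|_2+\|\Delta_jF\|_{L_1L_2}\big).
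\end{equation}
On the Hilbert space of pairs $(g,G)\in H^{-1}_2$ supported in $\overline{B_R}$, the maps $\Lambda(k)(g,G)=(\hat g(k),i\hat G(k)k)$ are admissible. Applying \eqref{heat} to $z^0$ and Lemma \ref{smooth}(i) to $z^\Gamma$, we find for $j\le0$
\begin{equation}\label{dyad}
2^{j(N/2-1)}\|\Delta_jz\|_{L_\infty L_2}+2^{jN/2}\|\Delta_jz\|_{L_2L_2}\lesssim c_j+2^{j(N-3/2)}\fs .
\end{equation}
Note that $N-3/2\ge1/2$.

\begin{prop}\label{diss}
If $\CD$ is small, then $\CD+\fs+\sup_{[0,T]}\|z\|_\CB\lesssim\CI$.
\end{prop}
\begin{proof}
\emph{Bound of $\fs$.} Let $\bar v$ be the mean of $v$ on $\Phi_Z(V)$, and let $\kappa_J$ be the kernel of $S_J$, $J\le0$. Then
\[
S_J\tilde v(0)=\bar v\,(1+O(2^{JN}))+\int_{\Omega_Z}\kappa_J(-x)(v-\bar v)\,dx .
\]
Poincar\'e's inequality holds on $\Omega_Z\cap B_r$ with a constant polynomial in $r$. So the last integral is at most $C_J(\|\nabla w\|_2+\beta)$. For $J$ sufficiently negative it follows that
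\[
\|v\|_{L_2(\Gamma_t)}\le C\|S_JM\|_\infty+C\|a\|_\infty\|v\|_\infty+C_J(\|\nabla w\|_2+\beta).
\]
By \eqref{dyad}, \eqref{ab} and Proposition \ref{energy}, $\fs\le C2^{J/2}\fs+C_J(\CI+\CD^2)$. Fixing $J$, we get $\fs\lesssim\CI+\CD^2$. Now \eqref{dyad} bounds the low frequency parts of $\|z\|_{L_\infty\CB}$ and $\|z\|_{L_2\CA}$ by $C(\CI+\CD^2)$. Proposition \ref{energy} bounds $\|z^h\|_{L_\infty L_2}$.

\emph{Bound of $z^h$ in $L_2L_2$.} We have
\[
\|(\one_{\Omega_t}w)^h\|_2\lesssim\|\nabla(\one_{\Omega_t}w)\|_{H^{-1}_2}\lesssim\|\nabla w\|_2+\|w\|_{L_2(\Gamma_t)},\qquad\|a\tilde v\|_{L_2\CA}\lesssim\CD\,\CI .
\]
Thus \eqref{split} gives $\|M^h\|_{L_2L_2}\lesssim\CI+\CD^2$. Let $F_1$ be the tensor under $\DV$ in \eqref{ext}. Writing $\one_{\Omega_t}\bS(v)=\one_{\Omega_t}\bS(w)+\bS(U)-\one_{O_t}\bS(U)$, we see from Lemma \ref{prod} and Proposition \ref{energy} that $\|F_1\|_{L_2\CA}\lesssim\CI$. In the fixed frame, \eqref{ext} gives
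\[
\frac d{dt}\langle M^h,\nabla\Delta^{-1}a^h\rangle=\|a^h\|_2^2-\langle F_1^h,\nabla^2\Delta^{-1}a^h\rangle+\langle M^h,\nabla\Delta^{-1}(g_\Gamma^h-\dv M^h)\rangle .
\]
Integration in time yields $\|a^h\|_{L_2L_2}\lesssim\CI+\CD^2$.

Altogether $\|z\|_{L_2\CA}\lesssim\CI+\CD^2$. By \eqref{stepb}, $\sum\fp(t_n)^2\lesssim\fp(0)^2+\|z\|^2_{L_2\CA}$. Hence $\CD\lesssim\CI+\CD^2$, and the last term is absorbed.
\end{proof}

\section{Estimates of the free surface}\label{s:surf}
We stay in the moving frame and keep the hypotheses of Proposition \ref{diss}.

\subsection{An integration lemma}
For a path $G$ on $[0,T]$ with values in a Banach space, put
\[
\tn G=\sup_{[0,T]}|G|+\sup_{h\ge1}h^{-1/2}\|G(\cdot+h)-G\|_{L_2(0,T-h)} .
\]
Directly from the definition,
\begin{equation}\label{path}
\tn{G_1G_2}\lesssim\tn{G_1}\,\tn{G_2},\qquad\tn G\lesssim\|G\|_{L_\infty}+\|G\|_{L_2},\qquad\tn G\lesssim|G(0)|+\|G'\|_{L_1}.
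\end{equation}
An \emph{atom of cost $c$ at scale $\lambda\ge1$} is an absolutely continuous path $b$ with $b'=b_1+b_2$ and
\[
\|b\|_{L_\infty}+\lambda^{-1/2}\|b\|_{L_2}+\|b_1\|_{L_1}+\lambda^{1/2}\|b_2\|_{L_2}\le c .
\]
Treating $h\ge\lambda$ and $h\le\lambda$ separately, we see that $\tn b\lesssim c$.

\begin{lem}\label{young}
If $G$ is a continuous operator-valued path and $b$ is an atom of cost $c$, then $\tn{\int_0^{\,\cdot}Gb'}\lesssim c\tn G$. If $T=\infty$, then $b(t)\to0$ and $\int_0^tGb'$ converges as $t\to\infty$.
\end{lem}
\begin{proof}
Continue $G$ by $G(T)$ after time $T$, and put $G_\lambda(t)=\lambda^{-1}\int_\lambda^{2\lambda}G(t+h)\,dh$. Then
\[
\tn{G_\lambda}+\lambda^{-1/2}\|G-G_\lambda\|_{L_2}+\lambda^{1/2}\|G_\lambda'\|_{L_2}\lesssim\tn G .
\]
In the identity $Gb'=(G_\lambda b)'+(G-G_\lambda)(b_1+b_2)-G_\lambda'b$, the last two terms have $L_1$ norm $O(c\tn G)$. Now use \eqref{path}. If $T=\infty$, then $b\in L_2$ and $b'\in L_1+L_2$, so $b(t)\to0$. The same identity then gives the convergence.
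\end{proof}

\subsection{Moments of the far field}
Let $H$ be a Hilbert space, and let $\varphi:\BR^N\to H^{1+N}$ satisfy
\begin{equation}\label{symb}
|\pd^\gamma\varphi(x)|\le C_\gamma\langle x\rangle^{1-N-|\gamma|}\quad\text{for all }\gamma .
\end{equation}
Splitting at $|x|=1/|k|$ and integrating by parts, we get $|\hat\varphi(k)|\lesssim|k|^{-1}\langle k\rangle^{-l}$ for every $l$. So $\langle f,\varphi\rangle$ is defined for $f\in\CB$ by an absolutely convergent Fourier integral, and $|\langle f,\nabla\varphi\rangle|\lesssim\|f\|_\CA$.

\begin{lem}\label{moment}
The path $t\mapsto\langle z(t),\varphi\rangle$ is a sum of atoms of total cost $O(\CI)$.
\end{lem}
\begin{proof}
We decompose $z=\sum_{j\le0}\Delta_jz^0+S_0z^\Gamma+z^h$.

Let $b$ be the pairing with $\varphi$ of the solenoidal or the acoustic part of $\Delta_jz^0$. By \eqref{move}, $b'=b_1+b_2$, where $b_1$ comes from $\Delta_jF$ and $b_2$ from $\BA\Delta_jz^0$. The $L_2$ norm of $\hat\varphi$ on $|k|\sim2^j$ is $O(2^{j(N/2-1)})$, so $\|b\|_{L_\infty}+\|b_1\|_{L_1}\lesssim c_j$. For the solenoidal part, \eqref{heat} gives $\|b\|_{L_2}\lesssim2^{-j}c_j$ and $\|b_2\|_{L_2}\lesssim2^jc_j$. This is an atom at scale $4^{-j}$. For the acoustic part we apply Lemma \ref{smooth}(ii), with $|\hat\varphi|\lesssim2^{-j}$, to each term of Duhamel's formula. Since $|\BA(k)|\lesssim2^j$, we obtain $\|b\|_{L_2}\lesssim2^{-j/2}c_j$ and $\|b_2\|_{L_2}\lesssim2^{j/2}c_j$. This is an atom at scale $2^{-j}$. Both have cost $O(c_j)$, and $\sum c_j\lesssim\CI$.

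By \eqref{res}, the Fourier transform in time of $\langle S_0z^\Gamma,\varphi\rangle$ is bounded by a function of $L_2$ norm $O(\fs)$ times
\[
\int_{|k|\le2}\frac{dk}{|k|\big(\big||\tau|-|k|\big|+|k|^2\big)}\lesssim\langle\tau\rangle^{-1}\log(2+|\tau|^{-1}).
\]
For $i\le0$, the part with $2^{i-1}\le|\tau|<2^i$ is thus an atom at scale $2^{-i}$, of cost $O(2^{i/2}(1+|i|)\fs)$. The part with $|\tau|\ge1$ is an atom at scale $1$, of cost $O(\fs)$.

Finally $z^h$ is $O(\CI)$ in $L_\infty L_2\cap L_2L_2$, and by \eqref{move} $\pd_tz^h$ is $O(\CI)$ in $L_1H^{-2}_2+L_2H^{-2}_2$. So $\langle z^h,\varphi\rangle$ is an atom at scale $1$, of cost $O(\CI)$.
\end{proof}

\subsection{The stationary problem}
We consider the Stokes system
\begin{equation}\label{stokes}
\DV(\bS(v)-\pi\bI)=f,\qquad\dv v=g .
\end{equation}
From now on, $H$ is the Hilbert space of solutions $(v,\pi)\in H^{N+6}_2(B_R)^N\times H^{N+5}_2(B_R)$ with $f=0$, $g=0$, where $v$ is taken modulo constants. The fundamental solutions with pole at $x$, restricted to $B_R$, define $H$-valued kernels $K_1(x)$ and $K_2(x)$ for $|x|\ge2R$. Thus the whole space solution with compactly supported data $(f,g)$ vanishing on $B_{2R}$ restricts to $\int(K_1f+K_2g)\,dx\in H$. Because constants are discarded,
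\[
|\pd^\gamma K_1(x)|+|x|\,|\pd^\gamma K_2(x)|\lesssim|x|^{1-N-|\gamma|},
\]
also when $N=2$. Fix $\chi\in C_0^\infty(B_{3R})$ with $\chi=1$ on $B_{2R}$. Let $\CY$ be the space of $(f,g)\in L_q(\Omega)^N\times H^1_q(\Omega)$ supported in $\overline{B_{4R}}$, and let $d=\min(1,\operatorname{dist}(\cdot,\Gamma))$. We identify $W$ with $W^{2-1/q}_q(\Gamma)^N$ modulo constants.

\begin{lem}\label{static}
For small $Z$ there are bounded operators $\CN(Z):H\to W$ and $\CT(Z):\CY\to W$ with the following properties.
\begin{enumerate}
\item[(i)] They are $C^1$ functions of $Z$ with bounded derivatives. The same holds for $\CT(Z)$ as an operator into $L_2(\Gamma)$, defined on the pairs in $L_q\times L_q$ supported in $\overline{B_{4R}}$.
\item[(ii)] If $g$ is supported in $\overline{B_{3R}}$, then $\|\CT(Z)(0,g)\|_W\lesssim\|g/d\|_q$.
\item[(iii)] Let $(v,\pi)\in H^2_q(\Omega_Z)^N\times H^1_q(\Omega_Z)$ have bounded support and satisfy \eqref{stokes}, with zero stress on $\pd\Omega_Z$. Then, modulo constants,
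\[
v\circ\Phi_Z|_\Gamma=\CT(Z)\big(\chi\,(f,g)\circ\Phi_Z\big)+\CN(Z)\int(1-\chi)(K_1f+K_2g)\,dx .
\]
\end{enumerate}
\end{lem}
\begin{proof}
Consider \eqref{stokes} in $\Omega_Z$, with data supported in $\overline{B_{4R}}$ and a prescribed boundary stress whose integral equals $\int f$. We have \eqref{korn}, and $\dv$ maps $\{\nabla v\in L_2\}$ onto $L_2$ (apply $\nabla\Delta^{-1}$ to the zero extension). So there is a weak solution with $\nabla v,\pi\in L_2$, unique up to a constant in $v$.

For $Z=0$, $(f,g)\in\CY$ and a stress in $W^{1-1/q}_q(\Gamma)$, the local regularity theory of the Stokes system (see \cite{ADN,SS}) shows that $\nabla v,\pi\in H^1_q(V)$, with the corresponding estimate. For small $Z$, pull the weak formulation back by $\Phi_Z$. The coefficients change by small elements of the algebra $H^1_q$, which are supported in $B_R$ and analytic in $Z$. By a Neumann series, the solution operator exists and is analytic in $Z$, both in this regularity class and in the weak class.

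For $(v^\infty,\pi^\infty)\in H$, let $v_1$ be the solution with $f=0$, $g=0$ and stress $-(\bS(v^\infty)-\pi^\infty\bI)\bn$. This stress has integral zero, by the divergence theorem in $O_Z$. Define
\[
\CN(Z)(v^\infty,\pi^\infty)=(v^\infty+v_1)\circ\Phi_Z|_\Gamma .
\]
Fix $\psi_0\in C_0^\infty(B_{3R}\setminus\overline{B_{2R}})$ with integral $1$. Let $v_2$ be the solution with data $(f-\psi_0\int_{\Omega_Z}f,\,g)$ and zero stress. Define
\[
\CT(Z)\big((f,g)\circ\Phi_Z\big)=v_2\circ\Phi_Z|_\Gamma+\CN(Z)\int K_1\psi_0\,dx\int_{\Omega_Z}f .
\]
Property (i) follows. In (iii) we have $\int f=0$. Let $(v^\infty,\pi^\infty)$ be the whole space solution with data $((1-\chi)f+\psi_0\int\chi f,\,(1-\chi)g)$. The force has mean zero, so $\nabla v^\infty,\pi^\infty\in L_2$. By uniqueness $v-v^\infty=v_1+v_2$, with $v_2$ built from $\chi(f,g)$. This is (iii), as $\chi\circ\Phi_Z=\chi$.

For (ii) we work in $\Omega_Z$, and let $d$ now denote the capped distance to $\pd\Omega_Z$, which is comparable. Let $(\phi,\vartheta)$ be the weak solution with zero interior data and with a stress $\psi\in L_2(\pd\Omega_Z)$ of mean zero. Testing each problem with the solution of the other gives $\int_{\pd\Omega_Z}\psi\cdot v_2=-\int\vartheta g$. The pressure $\vartheta$ is harmonic. By the mean value property, $\CT(Z)$ therefore takes the same value on $g$ and on
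\[
\tilde g(x)=\int g(y)\,d(y)^{-N}\kappa\Big(\frac{x-y}{d(y)}\Big)dy,
\]
where $\kappa\in C_0^\infty(B_{1/4})$ is radial with integral $1$. Both $\tilde g$ and $\nabla\tilde g$ are dominated by the integral of $|g|/d$ against the kernel $d(y)^{-N}\one_{|x-y|<d(y)/4}$. This kernel has bounded integrals in each variable, so $\|\tilde g\|_{H^1_q}\lesssim\|g/d\|_q$ by Schur's test.
\end{proof}

\subsection{Bound of the deformation}
Put $u=v\circ\Phi_Z$, $\varrho=1+\rho\circ\Phi_Z$ and
\[
B=\chi\,(\varrho u,-\log\varrho),\qquad\Pi=\langle M,(1-\chi)K_1\rangle-\langle a,(1-\chi)K_2\rangle .
\]

\begin{prop}\label{shape}
We have
\begin{equation}\label{ode}
Z(t)=Z(0)+\big[\CT(Z)B\big]_0^t+\int_0^t\CN(Z)\Pi'\,ds+\int_0^t\mathcal R\,ds,\qquad\|\mathcal R\|_{L_1(0,T;W)}\lesssim\CI^2 .
\end{equation}
Moreover $\tn Z\lesssim\|Z(0)\|_W+\CI$.
\end{prop}
\begin{proof}
For almost every $t$, the pair $(v,\pi)$ has zero stress and satisfies \eqref{stokes} with $f=(1+\rho)D_tv$ and $g=\dv v=-D_t\log(1+\rho)$. Here $D_t$ is the material derivative. Also $u|_\Gamma=\xi'+\pd_tZ$. We apply Lemma \ref{static}(iii) to $\chi_\lambda(v,\pi)$, where $\chi_\lambda=\chi(\cdot/\lambda)$ and $\lambda$ is large.

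\emph{The near field.} After composition with $\Phi_Z$, the operator $D_t$ becomes $\pd_t+b\cdot\nabla$, with $b=(D\Phi_Z)^{-1}(u-\xi'-E\pd_tZ)$. Hence $\chi(f,g)\circ\Phi_Z=\pd_tB+(R_1,R_2)$, where
\[
R_1=\chi\big(b\cdot\nabla(\varrho u)+\varrho u\,g\circ\Phi_Z\big),\qquad R_2=-\chi\,b\cdot\nabla\log\varrho .
\]
Put $n(t)=\|u\|_{H^2_q(V)}+\|\varrho-1\|_{H^1_q(V)}$. By \eqref{stepa} and Proposition \ref{diss}, $\|n\|_{L_2}\lesssim\CI$. The field $u-\xi'-E\pd_tZ$ is Lipschitz and vanishes on $\Gamma$, so $|b|\lesssim n\,d$ on $V$. Consequently
\[
\|R_1\|_q+\|R_2/d\|_q+\|\pd_tZ\|_W\|B\|_\CY\lesssim n^2 .
\]
By Lemma \ref{static}(i), $\CT(Z)\pd_tB=\pd_t(\CT(Z)B)-\CT'(Z)[\pd_tZ]B$ in $L_2(\Gamma)$. With Lemma \ref{static}(ii), the near field thus contributes $\pd_t(\CT(Z)B)$ and a term that is $O(\CI^2)$ in $L_1W$.

\emph{The far field.} The terms in which $\chi_\lambda$ is differentiated contribute at most
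\[
C\lambda^{-N}\int_{|x|\sim\lambda}(|\nabla v|+|v|+|\pi|)\,dx\lesssim\lambda^{-N/q}\big(\|v\|_{H^1_q}+\|\pi\|_q\big),
\]
which tends to zero in $L_1(0,T)$. Outside $B_{2R}$ the equations give
\[
f=\pd_tM+\DV(M\otimes(v-\xi')),\qquad g=-\pd_ta-\dv(a(v-\xi')).
\]
With $\varphi_i^\lambda=(\chi_\lambda-\chi)K_i$, the remaining part of the far field integral is therefore
\[
\pd_t\big(\langle M,\varphi_1^\lambda\rangle-\langle a,\varphi_2^\lambda\rangle\big)-\langle M\otimes(\tilde v-\xi'),\nabla\varphi_1^\lambda\rangle+\langle a(\tilde v-\xi'),\nabla\varphi_2^\lambda\rangle .
\]
The $\varphi_i^\lambda$ satisfy \eqref{symb} uniformly in $\lambda$, so the last two terms are $O(\CD^2)=O(\CI^2)$ in $L_1H$. For $k\ne0$, their Fourier transforms converge to those of $(1-\chi)K_i$. Apply $\CN(Z)$, integrate in time, and integrate the first term by parts. Since $z$ is bounded in $\CB$, we may let $\lambda\to\infty$ by dominated convergence. By Lemma \ref{moment}, $\Pi$ is absolutely continuous, so we can undo the integration by parts. This proves \eqref{ode}.

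We have $\|B(t)\|_\CY\lesssim\fp(t)$, so \eqref{path} gives $\tn{\CT(Z)B}\lesssim\CI$. Also $\tn{\CN(Z)}\lesssim1+\tn Z$. Lemmas \ref{young} and \ref{moment} now yield
\[
\tn Z\lesssim\|Z(0)\|_W+\CI+\CI\,\tn Z .
\]
As $T<\infty$, the norm $\tn Z$ is finite, and the last term is absorbed.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}\label{s:end}
\emph{The case $p=2$.} We allow $\|Z(0)\|_W\lesssim\ep$. By Lemma \ref{prod}, $\CI+\CP(0)\lesssim\ep$. We show by induction that the solution exists on $[0,t_m]$ and that
\begin{equation}\label{ind}
\CD+\max_{n\le m}\big(\CP(t_n)+\|Z(t_n)\|_W\big)\le C_*\ep .
\end{equation}
The case $m=0$ is clear. Suppose that \eqref{ind} holds for $m$. Proposition \ref{local} continues the solution to $t_{m+1}$. By \eqref{stepa} and Proposition \ref{energy}, the quantity $\CD$ for $[0,t_{m+1}]$ is $O(C_*\ep)$, hence small. Propositions \ref{diss} and \ref{shape} now give $\CD+\sup\|z\|_\CB+\tn Z\lesssim\ep$. Then \eqref{stepb} gives $\CP(t_n)\lesssim\ep$ for $n\le m+1$. These constants do not depend on $C_*$, so the induction closes when $C_*$ is large and $\ep$ is small.

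All the estimates therefore hold with $T=\infty$, and those of the theorem follow from \eqref{stepa} and Lemma \ref{prod}. Since $\sum\fp(t_n)^2<\infty$, both $\|z(t)\|_\infty$ and $\|B(t)\|_\CY$ tend to $0$. By Lemmas \ref{young} and \ref{moment}, $\Pi(t)\to0$ and the right side of \eqref{ode} converges. So $Z_\infty$ exists. If $Z(0)=0$, Lemma \ref{young} applied to $\CN(Z)-\CN(0)$ gives moreover
\begin{equation}\label{first}
Z_\infty=-\CT(0)B(0)-\CN(0)\Pi(0)+O(\ep^2).
\end{equation}

\emph{The case $p<2$.} Proposition \ref{local} gives a solution on $[0,1]$, with $\|v\|_{L_2L_\infty}+\sup\|Z\|_W\lesssim\ep$ by (L1). The proof of Proposition \ref{energy} did not use $p=2$. So on $[0,1]$ we have $\|(z,\tilde v)\|_{L_2\CA_\infty}+\fs\lesssim\ep$, and \eqref{dyad} gives $\sup\|z\|_\CB\lesssim\ep$. Choose $t_*\in(0,1)$ with $\|u(t_*)\|_{H^2_q}\lesssim\ep$, and apply the case $p=2$ from time $t_*$. This suffices, because $\BE_2\subset\BE_p$ on bounded intervals and $\BD_2\subset\BD_p$.

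\emph{The case $p>2$.} Since $\BD_p\subset\BD_2$, we have the global solution for the exponent $2$. Every unit interval contains a time at which the velocity is $O(\ep)$ in $H^2_q$ and satisfies the stress condition. Apply Proposition \ref{local}, with exponent $p$ and length $2$, at $t=0$ and at these times. By uniqueness for the exponent $2$, the solution has the required regularity and bounds.

In all cases, the global Lagrangian map is on $[0,T]$ a finite composition of the diffeomorphisms of Section \ref{s:step} and their inverses. These preserve $H^k_q$ for $k\le2$, so $(\eta,u)\in\BE_p(0,T)$. Uniqueness follows from Proposition \ref{local}. \qed

\section{Optimality and decay estimates}
\subsection{Proof of Theorem \ref{sharp}}
Put $\lambda_i=2^{i+1}$ and
\[
v_0^m=\nabla\phi_m,\qquad\phi_m=\frac\kappa m\sum_{i=1}^m\chi(\cdot/\lambda_i),
\]
where $\kappa>0$ is small and independent of $m$. Then $\phi_m=\kappa$ on $B_{4R}$, so $v_0^m\in C_0^\infty(\Omega)^N$. By scaling, for $\lambda\ge1$ and every $l$,
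\[
2^{j(N/2-1)}\|\Delta_j\nabla\chi_\lambda\|_2\lesssim\min\{2^j\lambda,(2^j\lambda)^{-l}\},\qquad\|\nabla\chi_\lambda\|_{H^k_q}\lesssim\lambda^{N/q-1}.
\]
Hence the sequence $2^{j(N/2-1)}\|\Delta_jv_0^m\|_2$ is $O(\kappa)$ in $\ell_1$ and $O(\kappa/m)$ in $\ell_\infty$. So it is $O(\kappa m^{1/s-1})$ in $\ell_s$. The other two norms in the theorem are $O(\kappa/m)$. In particular $\ep\lesssim\kappa$, uniformly in $m$.

We have $B(0)=0$. The whole space Stokes solution with force $\nabla\phi_m$ is $(0,-\phi_m)$, so $\Pi(0)=(0,-\kappa)\in H$. By \eqref{first}, $Z_\infty=\kappa v_1|_\Gamma+O(\kappa^2)$ modulo constants. Here $(v_1,\pi_1)$ is the weak solution of \eqref{stokes} in $\Omega$ with $f=0$, $g=0$ and stress $\bn$. Testing with $v_1$ gives
\[
c_\Omega:=\int_\Gamma v_1\cdot\bn=\int_\Omega\bS(v_1):\nabla v_1 .
\]
If $c_\Omega=0$, then $v_1$ is constant by \eqref{korn}. Then $\pi_1$ is a constant in $L_2(\Omega)$, hence zero, and the stress could not be $\bn$. So $c_\Omega>0$. Since $\bn$ points into the cavity,
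\[
|O_0|-|O_{Z_\infty}|=\int_\Gamma Z_\infty\cdot\bn+O(\kappa^2)=c_\Omega\kappa+O(\kappa^2),
\]
uniformly in $m$. It remains to fix $\kappa$ small and to take $c_0=c_\Omega\kappa/2$. \qed

\subsection{Proof of Theorem \ref{decay}}
We propagate a norm of negative order and then interpolate, following the idea of \cite{GW,XX}. Let $\sigma=N/r-N/2\in(0,N/2]$. By Bernstein's inequality, $z(0)\in\CK$.

\emph{Step 1: $z$ is bounded in $\CK$.} The proof of Proposition \ref{energy}, with $(a_*,U)$ replaced by $0$, shows that $z$ is bounded in $L_2$. So the quadratic terms in \eqref{ext} are bounded in $L_1$. In the fixed frame, \eqref{heat} then gives $|\hat z(t,k)|\le C|\hat z(0,k)|+C_T$ for $|k|\le2$ and $t\le T$. Thus $K_T=\sup_{[0,T]}\|z\|_\CK$ is finite for every $T$. Starting from $t_*$ if necessary, we may assume $p=2$.

By Lemma \ref{prod}, $\|\Delta_jF\|_{L_2L_2}\lesssim2^{j(1+\sigma)}\ep K_T$. Hence \eqref{heat} gives
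\[
\|\Delta_jz^0\|_{L_\infty L_2}\lesssim2^{j\sigma}(\|z(0)\|_\CK+\ep K_T).
\]
We claim that $\|\Delta_jz^\Gamma\|_{L_\infty L_2}\lesssim2^{jN/2}\ep$. In the moving frame $g_\Gamma=\pd_t\one_{O_Z}-\dv(\xi'\one_{O_Z})$. The divergence term and $\DV G_\Gamma$ have blocks of size $O(2^{j(1+N/2)}\ep)$ in $L_2L_2$, so \eqref{heat} handles them.

For the remaining source $g_0=\pd_t\one_{O_Z}$, stop $Z$ at any time $t$, and extend it by constants to $\BR$. The map $Z\mapsto\one_{O_Z}$ is Lipschitz from $W$ to $L_1\subset H^{-N}_2$. So $\tn Z\lesssim\ep$ shows that the increments of $\one_{O_Z}$ over a time $h\ge1$ are $O(h^{1/2}\ep)$ in $L_2(\BR;H^{-N}_2)$. Take $h=1/\lambda$ when $\lambda\le1$, and use $\|g_0\|_{L_2H^{-1}_2}\lesssim\ep$ when $\lambda>1$. For the Fourier transform in time we obtain
\[
\int_{|\tau|\le\lambda}\|\hat g_0(\tau)\|^2_{H^{-N}_2}\,d\tau\lesssim\lambda\ep^2\qquad(\lambda>0).
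\]
Use \eqref{shell} for $|\tau|\le2^{j+2}$. For larger $|\tau|$, use that \eqref{res} is $O(1/|\tau|)$. The square of the $L_2L_2$ norm of the $j$th block is then $O(2^{j(N-2)}\ep^2+2^{j(N-1)}\ep^2)$, and \eqref{stop} proves the claim. Altogether $K_T\lesssim\|z(0)\|_\CK+\ep+\ep K_T$, so $K_T$ is bounded independently of $T$.

\emph{Step 2: decay of the critical norm.} Constants may now depend on the data. Put $\CI(t)=\|z(t)\|_\CB+\fp(t)$ and $D(t)=\|z(t)\|_\CA+\fp(t)$. Proposition \ref{diss} and \eqref{stepa}, applied from the initial time $t$, give
\begin{equation}\label{restart}
\sup_{t'\ge t}\CI(t')+\|D\|_{L_2(t,\infty)}\lesssim\CI(t).
\end{equation}
By Step 1, $\|\Delta_jz\|_2\lesssim\min\{2^{j\sigma},2^{-jN/2}D\}$ for $j\le0$. Summation gives $\CI(t)\lesssim D(t)^{1-\theta}$ with $\theta=r/N$. By \eqref{restart}, some $t'\in[t,2t]$ satisfies $D(t')\lesssim t^{-1/2}\CI(t)$. Using \eqref{restart} again,
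\[
\CI(2t)\lesssim\big(t^{-1/2}\CI(t)\big)^{1-\theta}.
\]
Let $\gamma=(N/r-1)/2$ and $e(t)=t^\gamma\CI(t)$. The last inequality says that $e(2t)\le Ce(t)^{1-\theta}$. Hence $e$ is bounded, that is, $\CI(t)\lesssim\langle t\rangle^{-\gamma}$. With \eqref{restart}, this proves the $L_\infty$ estimate of the theorem.

\emph{Step 3: the $L_s$ norms.} By \eqref{stepa} and \eqref{stepb}, also $\CP(t)\lesssim\langle t\rangle^{-\gamma}$. So $z^h$ is $O(\langle t\rangle^{-\gamma})$ in $L_2\cap L_q$, and $z^\ell$ is $O(\langle t\rangle^{-\gamma})$ in $L_N$. This is the claim for $s=N$. For $2\le s<N$ the high frequencies decay faster than required, and
\[
\|z^\ell(t)\|_s\lesssim\sum_{j\le0}2^{j(N/2-N/s)}\min\big\{2^{j\sigma},\,2^{-j(N/2-1)}\langle t\rangle^{-\gamma}\big\}\lesssim\langle t\rangle^{-\frac N2(\frac1r-\frac1s)} .
\]
Since $|(\rho,v)|\lesssim|z|$, the proof is complete. \qed

\begin{thebibliography}{99}\small
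\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, Comm. Pure Appl. Math. 17 (1964), 35--92.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, Fourier Analysis and Nonlinear Partial Differential Equations, Springer, 2011.
\bibitem{Dain} S. Dain, Generalized Korn's inequality and conformal Killing vectors, Calc. Var. Partial Differential Equations 25 (2006), 535--540.
\bibitem{Dan} R. Danchin, Global existence in critical spaces for compressible Navier--Stokes equations, Invent. Math. 141 (2000), 579--614.
\bibitem{DT} R. Danchin and P. Tolksdorf, Critical regularity issues for the compressible Navier--Stokes system in bounded domains, arXiv:2201.03823.
\bibitem{DHP} R. Denk, M. Hieber and J. Pr\"uss, Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data, Math. Z. 257 (2007), 193--224.
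\bibitem{EBS} Y. Enomoto, L. von Below and Y. Shibata, On some free boundary problem for a compressible barotropic viscous fluid flow, Ann. Univ. Ferrara 60 (2014), 55--89.
\bibitem{FJN} E. Feireisl, B. J. Jin and A. Novotn\'y, Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier--Stokes system, J. Math. Fluid Mech. 14 (2012), 717--730.
\bibitem{GS} D. G\"otz and Y. Shibata, On the $\mathcal R$-boundedness of the solution operators in the study of the compressible viscous fluid flow with free boundary conditions, Asymptot. Anal. 90 (2014), 207--236.
\bibitem{GW} Y. Guo and Y. Wang, Decay of dissipative equations and negative Sobolev spaces, Comm. Partial Differential Equations 37 (2012), 2165--2208.
\bibitem{Kato} T. Kato, Wave operators and similarity for some non-selfadjoint operators, Math. Ann. 162 (1966), 258--279.
\bibitem{MN80} A. Matsumura and T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, J. Math. Kyoto Univ. 20 (1980), 67--104.
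\bibitem{MN83} A. Matsumura and T. Nishida, Initial boundary value problems for the equations of motion of compressible viscous and heat-conductive fluids, Comm. Math. Phys. 89 (1983), 445--464.
\bibitem{Nag} R. Nagel (ed.), One-parameter Semigroups of Positive Operators, Lecture Notes in Math. 1184, Springer, 1986.
\bibitem{SV} P. Secchi and A. Valli, A free boundary problem for compressible viscous fluids, J. Reine Angew. Math. 341 (1983), 1--31.
\bibitem{Shi} Y. Shibata, New thought on Matsumura--Nishida theory in the $L_p$-$L_q$ maximal regularity framework, arXiv:2107.11944.
\bibitem{SZ1} Y. Shibata and X. Zhang, The $L_p$-$L_q$ decay estimate for the multidimensional compressible flow with free surface in the exterior domain, J. Differential Equations 325 (2022), 150--205.
\bibitem{SZ2} Y. Shibata and X. Zhang, Global wellposedness of the 3D compressible Navier--Stokes equations with free surface in the maximal regularity class, Nonlinearity 36 (2023), 3710--3733.
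\bibitem{SS} V. A. Solonnikov and V. E. \v S\v cadilov, On a boundary value problem for a stationary system of Navier--Stokes equations, Proc. Steklov Inst. Math. 125 (1973), 186--199.
\bibitem{Tani} A. Tani, On the free boundary value problem for compressible viscous fluid motion, J. Math. Kyoto Univ. 21 (1981), 839--859.
\bibitem{XX} Z. Xin and J. Xu, Optimal decay for the compressible Navier--Stokes equations without additional smallness assumptions, arXiv:1812.11714.
\bibitem{You} L. C. Young, An inequality of the H\"older type, connected with Stieltjes integration, Acta Math. 67 (1936), 251--282.
\bibitem{Zaj} W. M. Zaj\c aczkowski, On nonstationary motion of a compressible barotropic viscous fluid bounded by a free surface, Dissertationes Math. 324 (1993).
\bibitem{ZZ} L. Zhao and L. Zou, The viscous damping of three dimensional spherical gas bubble inside unbounded compressible liquid, arXiv:2212.00299.
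\end{thebibliography}
\end{document}
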